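\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\type}{type}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\bar}{\overline}

\title[Groups of rational points and their characters]
{Groups of rational points of abelian varieties over finite fields and their characters}
\author{Claude}
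\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over $\F_q$ with Frobenius $\pi$ and commutative
endomorphism ring $S$. Marseglia and Springer proved that $A(\F_{q^n})$ is
isomorphic to $S/(1-\pi^n)S$ as a module if $S$ is Gorenstein at the primes
containing $1-\pi^n$, and as a group if $S$ has Cohen-Macaulay type at most $2$
at these primes, provided in the second case that $A$ is ordinary or $q$ is prime.
We obtain both statements from one elementary argument with the characters of the
finite group $A(\F_{q^n})$. It needs no equivalence of categories and no
classification of fractional ideals, and it shows that the proviso is unnecessary.
We also give short proofs of their criteria for cyclicity, for richness, and for
the failure of self-duality.
\end{abstract}

\maketitle

\section{Introduction}
The number of rational points of an abelian variety over a finite field depends
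only on its isogeny class, but the group formed by these points can change under
an isogeny. For elliptic curves, Lenstra showed in \cite{Len96} how to read off
this group from the endomorphism ring. In \cite{Spr21}, Springer did the same for
simple abelian varieties whose endomorphism ring is commutative and Gorenstein.

In \cite{MS25}, Marseglia and Springer dropped the simplicity assumption and went
beyond the Gorenstein case, to rings of Cohen-Macaulay type~$2$. For the latter
step they replace the abelian variety by a fractional ideal, using deep
equivalences of categories which exist only for certain isogeny classes.
The purpose of this paper is to show that it is enough to look at the finite
group of points itself.

\subsection*{Notation and conventions}
Rings are commutative, $q$ is a power of a prime $p$, and morphisms of abelian
varieties are defined over $\F_q$. We fix an isogeny class $\cI_h$ of dimension
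$g$ over $\F_q$ whose characteristic polynomial of Frobenius $h$ is
\emph{squarefree}. Let $K=\Q[x]/(h)=\Q[\pi]$, with maximal order $\cO_K$ and
complex conjugation given by $\bar\pi=q/\pi$. By \cite[Thm.~2]{Tat66}, for each
$A$ in $\cI_h$ we may regard $\End(A)$ as an order in $K$, with $\pi$ as the
Frobenius endomorphism. It contains $R=\Z[\pi,\bar\pi]$.

A \emph{prime} of an order $S$ in $K$ means a maximal ideal. Put
$S^t=\{z\in K:\Tr_{K/\Q}(zS)\subseteq\Z\}$. The \emph{type} $\type_\p(S)$ is the
least number of generators of the $S_\p$-module $(S^t)_\p$, and \emph{Gorenstein}
means type~$1$. The \emph{conductor} of $R$ in an order $S\supseteq R$ is the
ideal $(R:S)=\{a\in R: aS\subseteq R\}$.

\subsection{Groups of rational points and endomorphism rings}
Our main goal is a short proof of the following theorem. It is
\cite[Main Thm.~1]{MS25}, except that Part~\ref{main:two} is proved there only
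when $A$ is ordinary or $q$ is prime.

\begin{mainthm}\label{main:points}
Let $A$ be in $\cI_h$, let $S=\End(A)$, and let $n\geq1$.
\begin{enumerate}[(a)]
\item\label{main:one} If $\type_\p(S)=1$ for every prime $\p$ containing
$1-\pi^n$, then
\[ A(\F_{q^n})\cong S/(1-\pi^n)S \quad\text{as $S$-modules.} \]
\item\label{main:two} If $\type_\p(S)\leq2$ for every prime $\p$ containing
$1-\pi^n$, then
\[ A(\F_{q^n})\cong S/(1-\pi^n)S \quad\text{as groups.} \]
\end{enumerate}
\end{mainthm}

The bound $2$ cannot be raised, by \cite[Ex.~6.7]{MS25}.

In \cite{MS25} the two parts have separate proofs. Part~\ref{main:one} follows
\cite{Len96} and \cite{Spr21}: the group $M=A(\F_{q^n})$ is a faithful module
over $S/(1-\pi^n)S$ with as many elements as the ring, and over a finite
Gorenstein ring such a module is free. Part~\ref{main:two} rests on the
equivalences of Deligne \cite{Del69} and Centeleghe-Stix \cite{CS15}, on the
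description of rational points under these functors \cite{How95,Mar21}, and on
Marseglia's local classification of fractional ideals with multiplicator ring of
type~$2$ \cite[Thm.~6.2]{Mar24}.

We use none of these results. Our observation is that the same two properties of
$M$, its faithfulness and its cardinality, suffice in type $2$ as well. At each
prime they force $M$ to be either the ring or the character group of the ring,
and a finite abelian group is isomorphic to its character group. The complete
proof occupies Sections~\ref{sec:finite} and~\ref{sec:points}. From algebra it
takes Nakayama's lemma and duality for finite abelian groups. From geometry it
takes the formula for $\#A(\F_{q^n})$ and the fact that an isogeny is the quotient
by its kernel.

\subsection{Cyclicity and richness}
The remaining sections, which play no role in the proof of
Main Theorem~\ref{main:points}, treat the other three main theorems of
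\cite{MS25}. Call $\cI_h$ \emph{cyclic} if $A(\F_q)$ is cyclic for all $A$ in
$\cI_h$, and \emph{rich} if the groups $A(\F_q)$ exhaust the abelian groups of
order $h(1)$.

\begin{mainthm}[{\cite[Main Thm.~2]{MS25}}]\label{main:cyclic}
The class $\cI_h$ is cyclic if and only if $(1-\pi)R+(R:\cO_K)=R$.
\end{mainthm}

\begin{mainthm}[{\cite[Main Thm.~3]{MS25}}]\label{main:rich}
Let $r$ be the product of the distinct primes dividing $N=h(1)$. The class
$\cI_h$ is rich if and only if $N$ divides $r^i\,h^{(i)}(1)/i!$ for
$1\leq i\leq 2g$.
\end{mainthm}

In Section~\ref{sec:cyclic} we deduce Main Theorem~\ref{main:cyclic} from a
criterion for a single variety, which holds whatever its endomorphism ring.
Main Theorem~\ref{main:rich} is derived in \cite{MS25} from Rybakov's
classification \cite{Ryb10}. In Section~\ref{sec:rich} we instead write down the
required lattice, by a variant of Rybakov's construction.

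\subsection{Duality}
In Section~\ref{sec:dual} we apply the argument for
Main Theorem~\ref{main:points} to the $\ell$-torsion of $A$. This gives
\cite[Main Thm.~4]{MS25}, again without the equivalences of categories, and adds
the case $q\notin\p$.

\begin{mainthm}\label{main:dual}
Let $A$ be in $\cI_h$, let $S=\bar S$ be an order contained in $\End(A)$, and let
$\p=\bar\p$ be a prime of $S$ with $\type_\p(S)=2$ and $S_\p=\End(A)_\p$.
If $A$ is ordinary, or $q$ is prime, or $q\notin\p$, then $A$ is not isomorphic
to its dual $A^\vee$. Hence $A$ has no principal polarization and is not a
Jacobian.
\end{mainthm}

\subsection{Related literature}
The algebra that we use has earlier sources, and our contribution is to apply it
directly to the group of points. Proposition~\ref{prop:key} can also be deduced
from Gulliksen's work on minimal faithful modules over Artinian rings
\cite[Lem.~2]{Gul72}; see Bergman's refinement \cite[Thm.~3]{Ber15}. The linear
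algebra step in our proof of it is the two-dimensional case of
\cite[Lem.~4.8]{Mar20}. In \cite[Sec.~6]{Mar24}, Marseglia applies that step to the
multiplication $I\times I^t\to S^t$ of a fractional ideal with its trace dual,
and our pairing is a finite analogue of this map. Finally, Bergstr\"om, Karemaker
and Marseglia \cite{BKM24} have given a categorical description of every
squarefree isogeny class in terms of Tate and Dieudonn\'e modules. We do not
need it here.

\section{Faithful modules over finite rings}\label{sec:finite}
This section contains all the algebra needed for Main Theorem~\ref{main:points}.

For a module $M$ of finite cardinality, let $M^*=\Hom_\Z(M,\Q/\Z)$ be its group
of characters, with the module structure $(a\chi)(x)=\chi(ax)$. Recall that
$M^{**}\cong M$ as modules, that $M^*\cong M$ as groups, and that a set of
characters with trivial common kernel generates $M^*$.

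\begin{prop}\label{prop:key}
Let $\Lambda$ be a finite local ring such that $\Lambda^*$ can be generated by at
most two elements. If $M$ is a faithful $\Lambda$-module with $\#M=\#\Lambda$,
then $M\cong\Lambda$ or $M\cong\Lambda^*$.
\end{prop}
\begin{proof}
Consider the $\Lambda$-bilinear map
\[ M\times M^*\longrightarrow\Lambda^*,\qquad [x,\chi](a)=\chi(ax). \]
Since $M$ is faithful, the characters $[x,\chi]$ have trivial common kernel, so
they generate $\Lambda^*$. Let $\frm$ be the maximal ideal of $\Lambda$. The
vector space $W=\Lambda^*/\frm\Lambda^*$ over $\Lambda/\frm$ has dimension at
most $2$, so we can choose $x,y\in M$ and $\chi,\psi\in M^*$ such that the
diagonal of the array
\[
\begin{pmatrix}
{[x,\chi]} & {[x,\psi]}\\
{[y,\chi]} & {[y,\psi]}
\end{pmatrix},
\]
read in $W$, spans $W$. If an off-diagonal entry is nonzero, then it spans $W$
together with one of the diagonal entries, so a row or a column spans $W$. If
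both off-diagonal entries are zero, then $[x+y,\chi]$ and $[x+y,\psi]$ span $W$.

In every case, some map of the form
\[ [z,-]\colon M^*\to\Lambda^* \qquad\text{or}\qquad
   [-,\varphi]\colon M\to\Lambda^* \]
is surjective modulo $\frm$. It is surjective by Nakayama's lemma, and hence
bijective because both sides have $\#\Lambda$ elements. Thus $M^*\cong\Lambda^*$,
which gives $M\cong\Lambda$, or else $M\cong\Lambda^*$.
\end{proof}

We now relate the hypothesis on $\Lambda^*$ to the type. Let $S$ be an order in
$K$ and let $s\in S$ be a non-zero divisor. The finite ring $S/sS$ is the product
of its localizations at the primes $\p$ containing $s$. The corresponding
idempotents split each finite $S/sS$-module as $M=\bigoplus_{\p\ni s}M_\p$. In
particular $(M^*)_\p=(M_\p)^*$, and if $M$ is faithful over $S/sS$ then $M_\p$ is
faithful over $(S/sS)_\p$.

\begin{lemma}\label{lem:type}
Let $\p$ be a prime containing $s$, and put $\Lambda=(S/sS)_\p$. Then
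$\Lambda^*\cong(S^t/sS^t)_\p$, and the least number of generators of $\Lambda^*$
is $\type_\p(S)$.
\end{lemma}
\begin{proof}
Since $S$ is free over $\Z$, every homomorphism $S\to\Q/\Z$ lifts to $\Q$. It
therefore has the form $a\mapsto\Tr_{K/\Q}(za)\bmod\Z$ for some $z\in K$, unique
modulo $S^t$. It kills $sS$ exactly when $sz\in S^t$. Hence
$(S/sS)^*\cong s^{-1}S^t/S^t\cong S^t/sS^t$ as $S$-modules. Now localize at $\p$.
As $s\in\p$, the last claim follows from Nakayama's lemma.
\end{proof}

\section{Groups of rational points and orders of type at most two}
\label{sec:points}
The only geometric input is the following lemma, which goes back to \cite{Len96}
and \cite{Spr21}; compare the proof of \cite[Thm.~3.2]{MS25}.

\begin{lemma}\label{lem:faithful}
Let $A$ be in $\cI_h$, and put $S=\End(A)$ and $s=1-\pi^n$. Then $s$ is a
non-zero divisor, and $A(\F_{q^n})$ is a faithful $S/sS$-module with
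$\#(S/sS)$ elements.
\end{lemma}
\begin{proof}
The differential of $s$ is the identity, so $s$ is a separable isogeny. Its
kernel is reduced, with group of geometric points $A(\F_{q^n})$. Since
$s\colon A\to A$ is the quotient by this kernel, an endomorphism kills
$A(\F_{q^n})$ if and only if it factors through $s$, that is, lies in $sS$.

We have $\#A(\F_{q^n})=\prod_\alpha(1-\alpha^n)$, where $\alpha$ runs over the
complex roots of $h$; see \cite[\S21]{Mum70}. This product is the determinant of
multiplication by $s$ on $K=\Q[x]/(h)$. So $s$ is invertible in $K$, and the
product equals $[S:sS]$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:points}]
Put $s=1-\pi^n$ and $M=A(\F_{q^n})$. Let $\p$ be a prime containing $s$, and put
$\Lambda=(S/sS)_\p$. By Lemma~\ref{lem:faithful}, $M_\p$ is a faithful
$\Lambda$-module, and by Lemma~\ref{lem:type}, $\Lambda^*$ is generated by at most
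two elements.

We claim that $\#M_\p=\#\Lambda$. The proof of Proposition~\ref{prop:key} produces
a surjection from $M_\p$ or $M_\p^*$ onto $\Lambda^*$ before it uses the
hypothesis on cardinalities. Hence $\#M_\p\geq\#(S/sS)_\p$ for every $\p$
containing $s$. The product of these inequalities is an equality by
Lemma~\ref{lem:faithful}, so each of them is an equality.

Proposition~\ref{prop:key} now gives $M_\p\cong\Lambda$ or $M_\p\cong\Lambda^*$.
Either way $M_\p\cong\Lambda$ as groups, and summing over $\p$ proves
Part~\ref{main:two}. If $\type_\p(S)=1$, then $\Lambda^*$ is a cyclic module with
$\#\Lambda$ elements, so $\Lambda^*\cong\Lambda$ as modules. Summing over $\p$
proves Part~\ref{main:one}.
\end{proof}

\begin{remark}
The proof also describes the module structure in Part~\ref{main:two}. At each
prime $\p$ containing $s$, the module $A(\F_{q^n})_\p$ is isomorphic to
$(S/sS)_\p$ or to $(S^t/sS^t)_\p$.
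\end{remark}

\section{Cyclic isogeny classes}\label{sec:cyclic}
In this section and the next, we put $s=1-\pi$ and $N=h(1)$. By
Lemma~\ref{lem:faithful}, an integer kills $A(\F_q)$ if and only if it lies in
$s\End(A)$. The use of this fact to study cyclicity is due to Giangreco-Maidana
\cite[Lem.~2.1]{GM19}; see also \cite[Lem.~5.4]{MS25}.

\begin{prop}\label{prop:cyclic}
Let $A$ be in $\cI_h$ and put $S=\End(A)$. The group $A(\F_q)$ is cyclic if and
only if $sR+(R:S)=R$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:faithful}, the order of $A(\F_q)$ is $\#(S/sS)$ and its exponent
is the additive order of $1$ in $S/sS$. So it is cyclic if and only if
$S=\Z+sS$. Since $\pi=1-s$ and $\bar\pi=q+s\bar\pi$, we have $\Z+sS=R+sS$, and the
condition becomes $s(S/R)=S/R$. By Nakayama's lemma, this holds if and only if
some element of $1+sR$ kills the $R$-module $S/R$, that is, lies in $(R:S)$.
\end{proof}

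\begin{proof}[Proof of Main Theorem~\ref{main:cyclic}]
We have $(R:\cO_K)\subseteq(R:\End(A))$ for every $A$ in $\cI_h$, and some $A$ in
$\cI_h$ has $\End(A)=\cO_K$ by \cite[Thm.~3.13]{Wat69}. Now apply
Proposition~\ref{prop:cyclic}.
\end{proof}

\section{Rich isogeny classes}\label{sec:rich}
We first recall from \cite{Ryb10} how a lattice in $K$ gives rise to a group of
rational points. We then exhibit a lattice for each group of order $N$.

\begin{lemma}\label{lem:lattice}
If $L$ is a lattice of full rank in $K$ with $\pi L\subseteq L$, then
$L/sL\cong B(\F_q)$ for some $B$ in $\cI_h$.
\end{lemma}
\begin{proof}
Fix $A$ in $\cI_h$. For each prime $\ell\mid N$, possibly equal to $p$, put
$T_\ell A=\varprojlim A[\ell^k](\bar\F_q)$. Write
$L\otimes\Z_\ell=L_\ell\oplus L_\ell'$, with $\pi$ invertible on $L_\ell$ and
topologically nilpotent on $L'_\ell$. On both $T_\ell A$ and $L_\ell$, the
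characteristic polynomial of $\pi$ is the factor of $h$ whose roots are the
$\ell$-adic unit roots; see \cite[Ch.~V]{Dem72} for $\ell=p$. As this factor is
squarefree, we may identify $L_\ell\otimes\Q$ with $T_\ell A\otimes\Q$ compatibly
with $\pi$, and after scaling we have $L_\ell\supseteq T_\ell A$.

Then $L_\ell/T_\ell A$ is a finite Frobenius-stable subgroup of $A(\bar\F_q)$.
Let $B$ be the quotient of $A$ by the sum of these subgroups. The $\ell$-primary
part of $B(\F_q)$ is the kernel of $s$ on $(L_\ell\otimes\Q)/L_\ell$, which is
isomorphic to $L_\ell/sL_\ell$. This is also the $\ell$-primary part of $L/sL$,
because $s$ is invertible on $L'_\ell$. Both $B(\F_q)$ and $L/sL$ have order $N$,
so they are isomorphic.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:rich}]
Put $d=2g$. The characteristic polynomial of $s$ on $K$ is
$h(1-x)=\sum_{i=0}^d c_ix^i$, where $c_i=(-1)^ih^{(i)}(1)/i!$, so that $c_0=N$ and
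$c_d=1$. That of $r/s$ is therefore $\sum_{i=0}^d (c_ir^i/N)\,x^{d-i}$. If $\cI_h$
is rich, then $r$ kills $A(\F_q)$ for some $A$ in $\cI_h$. So $r/s$ lies in
$\End(A)$, and the coefficients $c_ir^i/N$ are integers.

Conversely, assume that $N\mid c_ir^i$ for all $i$, and let $G$ be an abelian
group of order $N$. The case $i=d$ gives $N\mid r^d$, so we can write
$G\cong\bigoplus_{i=1}^d\Z/n_i\Z$ with $n_d\mid\dots\mid n_1$. For
$0\leq i\leq d$, put
\[ m_i=n_{i+1}\cdots n_d \qquad\text{and}\qquad v_i=m_is^i\in K. \]
A prime $\ell$ dividing $m_i$ divides each of $n_1,\dots,n_i$, so
$\ord_\ell(m_i)\leq\ord_\ell(N)-i\leq\ord_\ell(c_i)$. Hence the relation
$\sum_{i=0}^d(c_i/m_i)\,v_i=0$ has integer coefficients, and its first and last
coefficients are $1$. It follows that $v_0,\dots,v_{d-1}$ and $v_1,\dots,v_d$ are
bases of the same lattice $L$. Since $sv_{i-1}=n_iv_i$, we get $sL\subseteq L$ and
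$L/sL\cong G$. We conclude by Lemma~\ref{lem:lattice}.
\end{proof}

\section{The dual abelian variety}\label{sec:dual}
In type $2$, the two modules in Proposition~\ref{prop:key} are different, and
duality exchanges them. This is the obstruction to $A\cong A^\vee$.

Let $A$ be in $\cI_h$, and let $\ell$ be a prime with $\ell\nmid q$ or $\ell=q$.
Let $L$ be the Tate module $T_\ell A$ in the first case, and the covariant
Dieudonn\'e module of $A$ in the second. Put $M=L/\ell L$. We use the following
standard facts; see \cite[\S\S19--20]{Mum70} for $\ell\nmid q$, and
\cite{Dem72,Oda69} for $\ell=q$.
\begin{enumerate}[(i)]
\item\label{fact:rank} The $\End(A)$-module $L$ is free of rank $2g$ over
$\Z_\ell$, and $\pi$ acts on it with characteristic polynomial $h$.
\item\label{fact:faithful} An endomorphism which kills $M$ kills the group scheme
$A[\ell]$, and so lies in $\ell\End(A)$.
\item\label{fact:dual} The module attached in the same way to $A^\vee$ is $M^*$,
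with the dual endomorphism $a^\vee$ acting as the transpose of $a$.
\end{enumerate}

\begin{proof}[Proof of Main Theorem~\ref{main:dual}]
We first show that if $q\in\p$, then $A$ is not ordinary. Conjugation acts on the
local ring $S_\p=\End(A)_\p$ and exchanges $\pi$ and $\bar\pi$. As
$\pi\bar\pi=q$, both lie in the maximal ideal. By the functional equation of $h$,
the relation $\pi^{-g}h(\pi)=0$ expresses the coefficient of $x^g$ in $h$ as an
integer combination of the elements $\pi^i+\bar\pi^i$ with $i\geq1$. So this
coefficient lies in $\p\cap\Z=p\Z$, which means that $A$ is not ordinary.

Thus, under each of the three hypotheses, the rational prime $\ell$ in $\p$
satisfies $\ell\nmid q$ or $\ell=q$. Take $L$ and $M$ as above, and put
$\Lambda=(S/\ell S)_\p$. Since $h$ is squarefree, \ref{fact:rank} shows that
$L\otimes\Q$ is free of rank one over $K\otimes\Q_\ell$. So the $\p$-components of
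$L$ and $S\otimes\Z_\ell$ have the same rank over $\Z_\ell$, and
$\#M_\p=\#\Lambda$. By \ref{fact:faithful} and the equality $S_\p=\End(A)_\p$, the
$\Lambda$-module $M_\p$ is faithful. By Proposition~\ref{prop:key} and
Lemma~\ref{lem:type}, the modules $M_\p$ and $M_\p^*$ are isomorphic to $\Lambda$
and $\Lambda^*$ in some order, and exactly one of them is a cyclic module.

Suppose that $\lambda\colon A\to A^\vee$ is an isomorphism. Since $\lambda$
commutes with Frobenius and $\pi^\vee$ is the Verschiebung of $A^\vee$, the
automorphism $a\mapsto\lambda^{-1}a^\vee\lambda$ of $K$ sends $\pi$ to $q/\pi$. It
is therefore complex conjugation. By \ref{fact:dual}, $\lambda$ induces an
additive bijection $f\colon M\to M^*$ with $f(\bar ax)=af(x)$ for all $a\in S$.
As $\p=\bar\p$, it maps $M_\p$ onto $M_\p^*$. So one of these modules is cyclic if
and only if the other is, a contradiction.
\end{proof}

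\end{document}
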